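# Restless Bandits with Many Arms: Vanishing Optimality Gaps Without Non-degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider finite-horizon restless bandits with $N$ arms. Zhang and Frazier showed that fluid-priority policies have an $O(1)$ optimality gap in total reward under a non-degeneracy condition. For degenerate problems, the best known gap is polylogarithmic in $N$ when the linear programming relaxation has a unique solution, and $O(\sqrt N)$ otherwise. We show that neither condition is needed and that the gap can be made arbitrarily small. Fix the number of single-arm states and the horizon. For every instance and every $\varepsilon>0$, we give a deterministic policy with total optimality gap at most $\varepsilon$ whose decisions are computed in time polynomial in $\log N$, $1/\varepsilon$ and the bit length of the data. In particular, every instance admits a gap tending to zero with computation polylogarithmic in $N$. The result extends to weakly coupled Markov decision processes.

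## 1. Introduction

This paper concerns the finite-horizon restless bandit. In each of $T$ periods, a decision maker pulls a prescribed number of $N$ arms. Each arm earns a reward and changes state according to a known Markov kernel. The model describes crowdsourced labeling, assortment planning and maintenance, where $N$ is typically large.

When the arms are identical, dynamic programming over the number of arms in each state takes time $N^{O(|S|)}$, where $S$ is the single-arm state space. This is exponential in the length of the input, since $N$ is written with $\log N$ bits. The literature therefore asks how small an optimality gap can be achieved when computation is essentially insensitive to $N$. Throughout, gaps refer to total reward, not reward per arm.

Existing answers are limited in two ways.

First, every bound better than $O(\sqrt N)$ rests on a hypothesis about the linear programming (LP) relaxation. The main theorem of Zhang and Frazier (2021, Theorem 4) gives an $O(1)$ gap when an optimal occupation measure is *non-degenerate*, meaning that in each period some state is both pulled and idled with positive probability. Yan, Wang and Ying (2025) allow degeneracy but require a unique LP solution.

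Second, the bounds for degenerate problems grow with $N$, even when the LP solution is unique.

We remove both limitations. For fixed $|S|$ and $T$, we achieve a gap of at most $\varepsilon$ on every instance, in time polynomial in the input length and $1/\varepsilon$.

The LP value cannot serve as the benchmark for such a result, because it can exceed the optimal value by order $\sqrt N$ (Gast, Gaujal and Yan 2024). Rounding a continuous solution does not suffice either, because rounding generally costs a constant. We instead approximate the exact value functions on the integer lattice. We show that on each residue class modulo a constant, they are within $\varepsilon$ of semialgebraic functions with short descriptions, and that the Bellman recursion can be run on these descriptions.

### 1.1 Literature Review

Three lines of work bear on our result.

**Large $N$, fixed $T$.** The many-arm regime goes back to Whittle (1988). For finite horizons, Hu and Frazier (2017) obtained an $o(N)$ gap and Brown and Smith (2020) an $O(\sqrt N)$ gap. Zhang and Frazier (2021) obtained $O(1)$ under non-degeneracy, and Gast, Gaujal and Yan (2024) made this exponentially small for integral budgets by randomized rounding.

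The closest work is Yan, Wang and Ying (2025). They add Gaussian noise to the fluid model, with covariance evaluated at the LP solution, and prove that an exact optimizer of the resulting stochastic program has a polylogarithmic gap if that LP solution is unique. They also give an instance on which LP-based policies lose order $\sqrt N$ against the optimal policy. Comparing directly with the optimum by modeling the fluctuations is an idea we take from them. Hong et al. (2026) give a recent account of these results and their average-reward analogues.

| Work | Assumption | Total gap |
|---|---|---|
| Brown and Smith (2020) | none | $O(\sqrt N)$ |
| Zhang and Frazier (2021) | non-degeneracy | $O(1)$ |
| Gast, Gaujal and Yan (2024) | non-degeneracy, integral budgets | $e^{-\Omega(N)}$ |
| Yan, Wang and Ying (2025) | unique LP solution | $\mathrm{polylog}\,N$ |
| This paper | none | any $\varepsilon$, in time $\mathrm{poly}(\log N,1/\varepsilon)$ |

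**Approximation schemes.** Halman and Nannicini (2018) give a relative-error scheme for stochastic dynamic programs with a scalar state. Buchheim (2026) solves two-stage stochastic linear programs with fixed dimensions to high accuracy. Our states are multidimensional and integral, our error is additive, and our decisions affect the variance of the noise.

**Smooth parametrization.** Two of our devices come from Yomdin's work (see Yomdin 2014): cutting an algebraic function at the zeros of its derivatives, and refining geometrically toward the cuts. Binyamini and Novikov (2019) obtain parametrizations of polynomial complexity in every dimension. We prove the algorithmic lattice version that we need.

### 1.2 Summary of Contributions and Outline

*Main Contribution:* Theorem 2 gives an optimality gap of at most $\varepsilon$ on every instance. Apart from $\varepsilon$, the running time depends on the kernels and rewards only through their bit length, so it does not deteriorate near degeneracy.

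*Secondary Contributions:*

1. We prove a near-convexity property of the exact value functions (Lemma 2), which controls the effects of integrality.
2. We compute the optimal value $V_N^*$ to additive error $\varepsilon$ within the same time bound.
3. We extend both guarantees to multiple actions and resources (Corollary 2).

The degree of our polynomial grows very quickly with $|S|$ and $T$, and we do not propose the algorithm for practical use. On non-degenerate instances with integral budgets, the exponential bound above remains sharper.

*Organization of This Paper:* §2 gives the model and §3 the background. §4 rewrites the problem as a sequence of one-dimensional stages. §5 and §6 supply the two main tools. §7 proves the main result and §8 concludes. The lemmas are proved in §9.

## 2. System Model

There are $N$ arms with common state space $S=\{1,\dots,|S|\}$. In period $t\le T$, exactly $B_t$ arms are pulled ($a=1$) and the rest idle ($a=0$). The budgets are arbitrary integers in $[0,N]$; Zhang and Frazier take $B_t=\lfloor\alpha_tN\rfloor$. An arm in state $s$ given action $a$ earns $r_t(s,a)$ and moves to $s'$ with probability $p_t(s,a,s')$, independently of the other arms. The data are rational, and rewards are scaled so that $|r_t(s,a)|\le1$.

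Let $Z_t(s)$ be the number of arms in state $s$, and $X_t(s,a)$ the number of those given action $a$. The initial counts $Z_1$ are arbitrary. Since arms are exchangeable, some optimal policy is a map $(t,Z_t)\mapsto X_t$.

We write $V_N(\pi)$ for the expected total reward of policy $\pi$, and $V_N^*$ for its maximum. The *optimality gap* is $V_N^*-V_N(\pi)$. We write $J_t(Z)$ for the optimal reward from period $t$ onward, and $Q_t(Z,X)$ for the same quantity when the first action is $X$.

The bit length of the instance is $\ell$. For fixed kernels and rewards, $\ell=O(\log N)$.

## 3. Background: Preliminary Results and Notation

**Notation.** We use $|y|$ for the supremum norm and $x^+=\max\{x,0\}$. In any dimension, $\Lambda_n$ is the set of integer vectors with $|y|\le n$. Constants $C$, and the degrees and coefficients of polynomial bounds, depend only on $|S|$ and $T$ (in general, on the *shape* defined in §4).

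**Semialgebraic computation.** A semialgebraic set is described by a Boolean formula in sign conditions on integer polynomials. A semialgebraic function is described by its graph. The *size* of a description is its bit length, with polynomials written densely. A function takes the value $0$ wherever its defining expression is undefined or infinite.

We use the following standard facts, with the number of variables bounded by a constant (Collins 1975; Basu, Pollack and Roy 2006).

- **(S1)** The quantifiers of a first-order formula over the reals can be eliminated in time polynomial in its size.
- **(S2)** The sign vectors realized by a finite family of polynomials can be listed in polynomial time, each with a real algebraic sample point. The coordinates of these points can be compared with rationals, and approximated to $m$ bits, in time polynomial in the input and $m$.
- **(S3)** (Thom's lemma.) If a family of univariate polynomials is closed under differentiation, each sign vector defines an interval, possibly empty or a point.

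By (S1), products, compositions, suprema and other operations defined with boundedly many extra variables take polynomial time. So does any bounded number of nested such operations.

If $\varphi$ has size $D$ and $z\in\Lambda_n$, some polynomial in the description of the graph, specialized at $z$, is nonconstant and vanishes at $\varphi(z)$. Otherwise nearby values would also satisfy the description. Cauchy's root bound then gives
$$|\varphi(z)|\le 2^{\mathrm{poly}(D,\log n)}.\tag{1}$$

**Binomial variables.** For $p\le1/2$, let $\xi_n\sim\mathrm{Bin}(n,p)$ have mass function $w_n$, and let $\Delta\psi(k)=\psi(k+1)-\psi(k)$. Conditioning on the last trial gives
$$\mathbb E\psi(\xi_{n+1})-\mathbb E\psi(\xi_n)=p\,\mathbb E\Delta\psi(\xi_n).\tag{2}$$
We also have
$$\max_kw_n(k)\le\frac{C}{\sqrt{np}},\qquad |\mathbb E\Delta\psi(\xi_n)|\le\frac{C\sup|\psi|}{\sqrt{np}}.\tag{3}$$
The first bound is standard. The second follows from it by summation by parts and unimodality.

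## 4. Binomial Programs

This section splits each period into stages, each of which appends one integer to the history.

**Definition 1.** A *binomial program* is a sequence of functions $U_d:\mathbb Z^d\to\mathbb R$, $d_0\le d\le d_1$. The last is $U_{d_1}=\sum_ir_i\lambda_i$, with integer linear forms $\lambda_i$ and rationals $|r_i|\le1$. Each earlier one has one of two types.

- *Decision stage:*
$$U_d(y)=\max\{U_{d+1}(y,k):k\in\mathbb Z,\ \mathrm{lo}(y)\le k\le\mathrm{hi}(y)\}.$$
Here lo and hi are built from finitely many rational linear forms using min and max, and the interval contains an integer for every $y\in\mathbb Z^d$.
- *Chance stage:*
$$U_d(y)=\mathbb E\,U_{d+1}(y,\xi_{\nu(y)^+}).$$
Here $\nu$ is an integer linear form and the success probability $p\in[0,1/2]$ is rational.

The *shape* of the program consists of everything except the $r_i$ and the success probabilities. The bit length of these numbers is again denoted by $\ell$.

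All linear forms are homogeneous, so $U_d(0)=0$.

For each form $\lambda$ appearing in lo or hi, fix a positive multiple of $k-\lambda(y)$ with integer coefficients and call it a *boundary form*. Whether $\mathrm{lo}(y)\le k\le\mathrm{hi}(y)$ holds depends only on the signs of the boundary forms at $(y,k)$.

**Lemma 1.** *For each $t$, one can construct in polynomial time a binomial program with the following properties, where $y=(Z_t,B_t,\dots,B_T)$.*

1. *Its shape lies in a finite set determined by $|S|$ and $T$.*
2. *Its first $|S|$ stages are decision stages that generate exactly the feasible vectors $X_t(\cdot,1)$.*
3. *$U_{d_0}(y)=J_t(Z_t)$ and $U_{d_0+|S|}(y,X_t(\cdot,1))=Q_t(Z_t,X_t)$.*

## 5. Near-convexity of the Value Functions

The functions $U_d$ need not be concave or convex. We show that their sharp concave kinks are confined to neighborhoods of finitely many fixed hyperplanes, provided we move within a residue class. Write
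$$D_\delta f(y)=f(y+\delta)+f(y-\delta)-2f(y).$$

**Definition 2.** Let $M$ be a positive integer, $H$ a finite set of integer linear forms, and $K$ a polynomial with nonnegative integer coefficients such that $K(R)\ge R$. For $R\ge1$, a step $\delta$ is *$R$-admissible at $y$* if $\delta\in M\mathbb Z^d$, $|\delta|\le R$, and
$$h(\delta)=0\quad\text{or}\quad|h(y)|>K(R)\qquad\text{for every }h\in H.$$
A function $f:\mathbb Z^d\to\mathbb R$ is *nearly convex* with parameters $(L,M,H,K)$ if it is $L$-Lipschitz and
$$D_\delta f(y)\ge-1/R$$
whenever $\delta$ is $R$-admissible at $y$.

The property is preserved if we enlarge $L$, $H$ or $K$, or replace $M$ by a multiple. We take $L$ to be a positive integer.

**Lemma 2.** *Every $U_d$ is nearly convex, with parameters depending only on the shape.*

At a decision stage, a step in $y$ can be lifted to a step in $(y,k)$ that stays parallel to all nearby hyperplanes. At a chance stage, either the noise is small and the property is inherited, or it is large and seldom lands near a kink.

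## 6. Summing and Integrating Semialgebraic Functions

Fact (S1) handles maximization over real variables, but not expectation. Integrals of semialgebraic functions are usually transcendental, and a sum of many algebraic functions can have exponentially large degree. Both difficulties disappear if we ask only for high accuracy at lattice points.

**Lemma 3.** *Fix $d$, and let $n\ge2$ and $m\ge1$ be integers. In each case below, one can compute a semialgebraic $\psi:\mathbb R^d\to\mathbb R$ in time polynomial in the total input size, $\log n$ and $m$.*

*(a) Given semialgebraic $\varphi_1,\dots,\varphi_l:\mathbb R^d\to\mathbb R$, we have $|\psi-\sum_i\varphi_i|\le2^{-m}$ on $\Lambda_n$.*

*(b) Given an integer $A$ and a semialgebraic $\varphi:\mathbb R^{d+1}\to[-A,A]$, we have $|\psi(z)-\int_{-n}^n\varphi(z,x)\,dx|\le2^{-m}$ for $z\in\Lambda_n$.*

## 7. Achieving an Arbitrarily Small Optimality Gap

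This section defines our representation of value functions, shows that both types of stage preserve it, and then proves the main result.

### 7.1 Tables

**Definition 3.** A *table* for $f:\mathbb Z^d\to\mathbb R$ with modulus $M$, range $n$ and error $\theta$ is a family of semialgebraic functions $g_\rho$, indexed by $\rho\in(\mathbb Z/M\mathbb Z)^d$, such that
$$|f(y)-g_{y\bmod M}(y)|\le\theta\qquad\text{for all }y\in\Lambda_n.$$
We call $U_d$ *compressible* if, for some $M$ depending only on the shape, such tables can be computed in time polynomial in $\ell$, $\log n$ and $1/\theta$. Here $n\ge2$ and $1/\theta\ge1$ are integers.

The following setting is used in Lemmas 4–6. Suppose that $f=U_{d+1}$ is compressible, and take $(L,M,H,K)$ from Lemma 2. We may assume that $M$ is also a modulus for the tables of $f$, and that $H$ contains the boundary forms of stage $d$, if there are any.

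Given $n$, choose an integer $n_1=Cn\ge\max\{n,M,3\}$ that bounds $|\mathrm{lo}|$ and $|\mathrm{hi}|$, or $|\nu|$, on $\Lambda_n$. Compute a table $(g_\rho)$ for $f$ with range $2n_1$ and error $\theta$. For $y\in\Lambda_n$ and $0\le j<M$, define two functions of a real variable $\kappa$:

- $G_j(\kappa)=g_{(y,j)\bmod M}(y,\kappa)$;
- $F_j(\kappa)$, the piecewise linear interpolation of $k\mapsto f(y,k)$ through the points $k\in j+M\mathbb Z$.

The function $F_j$ is $L$-Lipschitz but not available to the algorithm. The function $G_j$ is available but is guaranteed to be accurate only on $j+M\mathbb Z$.

Call $\kappa\in[-n_1,n_1]$ *$j$-regular* if $G_j$ is within $\theta$ of some affine function on $[\kappa-M,\kappa+M]$. Once $y\bmod M$ is fixed, this is a first-order condition on $(y,\kappa)$ with boundedly many variables.

**Lemma 4.** *At every $j$-regular point, $|G_j-F_j|\le3\theta$. Moreover, one can compute an integer $R\ge\max\{M,1/\theta\}$, bounded by a polynomial in $\ell$, $\log n$ and $1/\theta$, with the following property. For all $y\in\Lambda_n$ and all $j$, the points of $[-n_1,n_1]$ that are not $j$-regular have Lebesgue measure at most $R$.*

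### 7.2 One stage of the recursion

Consider an integer maximizer at a decision stage. If it lies near a hyperplane of $H$, we can find it by enumeration. Otherwise, near-convexity forces it to lie on a long, almost flat plateau. The plateau contains a regular point, so optimization over real numbers detects it.

**Lemma 5.** *If stage $d$ is a decision stage and $U_{d+1}$ is compressible, then $U_d$ is compressible. Moreover, given $y\in\Lambda_n$, a feasible $k$ with $U_{d+1}(y,k)\ge U_d(y)-12\theta$ can be found in time polynomial in $\ell$, $\log n$ and $1/\theta$.*

At a chance stage with small mean, few outcomes matter and we add them up. With large mean, we replace the sum by an integral against a normal density with a skewness correction. The irregular points then carry negligible probability.

**Lemma 6.** *If stage $d$ is a chance stage and $U_{d+1}$ is compressible, then $U_d$ is compressible.*

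### 7.3 Main result

**Theorem 1.** *For every fixed shape, all the functions $U_d$ of a binomial program are compressible.*

*Proof of Theorem 1.* The linear function $U_{d_1}$ is its own table. Lemmas 5 and 6 carry compressibility from $d+1$ to $d$. The number of stages is fixed, so the composed time bounds are polynomial. $\square$

**Theorem 2.** *Fix $|S|$ and $T$. There are a constant $c$ and a deterministic algorithm with the following properties, for every instance and every $\varepsilon\in(0,1]$.*

1. *Given $t$ and $Z_t$, it computes a feasible action $X_t$ in time $O((\ell/\varepsilon)^c)$. The resulting policy $\pi_\varepsilon$ satisfies*
$$V_N^*-V_N(\pi_\varepsilon)\le\varepsilon .$$
2. *It computes a number within $\varepsilon$ of $V_N^*$ in time $O((\ell/\varepsilon)^c)$.*

*Proof of Theorem 2.* In period $t$, form the program of Lemma 1. Only finitely many shapes occur, so their parameters can be built into the algorithm.

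Choose $X_t(1,1),\dots,X_t(|S|,1)$ in turn, using Theorem 1 and Lemma 5 with $1/\theta=\lceil12T|S|/\varepsilon\rceil$. Every coordinate lies in $[0,N]$, so range $N+1$ suffices and the time bound follows.

Each choice loses at most $\varepsilon/(T|S|)$. Hence
$$Q_t(Z_t,X_t)\ge J_t(Z_t)-\varepsilon/T .$$
Taking expectations under $\pi_\varepsilon$ and summing over $t$ gives part 1.

For part 2, take the program for $t=1$ and a table for $U_{d_0}$ with error at most $\varepsilon/2$. Evaluate it to accuracy $\varepsilon/2$ using (S2). $\square$

Setting $\varepsilon=(\log_2N)^{-\beta}$ gives the following.

**Corollary 1.** *Fix any kernels and rewards, and any $\beta>0$. For all $N\ge2$ and all budgets, there is a policy with optimality gap at most $(\log_2N)^{-\beta}$ whose decisions take time polylogarithmic in $N$.*

### 7.4 Multiple actions and resources

Now let each arm have finitely many actions. Action $a$ in state $s$ uses $c_i(s,a)\in\mathbb Z_{\ge0}$ units of resource $i$, and action $0$ uses none. At most $B_{t,i}$ units of resource $i$ may be used in period $t$.

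**Corollary 2.** *Theorem 2 holds for this model when $S$, $T$, the action set and the numbers $c_i(s,a)$ are fixed.*

*Proof of Corollary 2.* In the construction of Lemma 1, choose the counts $X_t(s,a)$, $a\ne0$, one at a time. Take $\mathrm{lo}=0$. Take hi to be the positive part of the minimum of the following linear forms:

- the number of arms in state $s$ not yet assigned an action;
- for each $i$ with $c_i(s,a)>0$, the remaining amount of resource $i$ divided by $c_i(s,a)$.

The remaining arms take action $0$. This defines a binomial program, and the proof of Theorem 2 applies with the tolerance divided among its decision stages. $\square$

## 8. Conclusion

For a fixed state space and horizon, neither non-degeneracy nor uniqueness is needed for a bounded optimality gap. Any total gap $\varepsilon$ is achievable on every instance in time polynomial in the input length and $1/\varepsilon$.

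We leave two questions open. One is whether a practical policy achieves a bounded gap on all instances. The other is whether the dependence on $1/\varepsilon$ can be made polylogarithmic.

## 9. Appendix

### 9.1 Proof of Lemma 1

We process the periods $\tau=t,\dots,T$ in order. Every count will be an integer linear form in the coordinates already present.

For $s=1,\dots,|S|$, let $b=B_\tau-\sum_{s'<s}X_\tau(s',1)$ be the remaining budget. Append $X_\tau(s,1)$ by a decision stage with
$$\mathrm{hi}=\min\{Z_\tau(s),b\},\qquad \mathrm{lo}=\min\Big\{\mathrm{hi},\ \max\Big\{0,\ b-\sum_{s'>s}Z_\tau(s')\Big\}\Big\}.$$
These are integers with $\mathrm{lo}\le\mathrm{hi}$ at every integer point. On actual histories we have $0\le b\le\sum_{s'\ge s}Z_\tau(s')$, and the interval consists exactly of the choices that extend to a feasible action. Put $X_\tau(s,0)=Z_\tau(s)-X_\tau(s,1)$.

For $\tau<T$ and each $(s,a)$, generate the multinomial transition one destination at a time. For $s'=1,\dots,|S|-1$, suppose that $\nu$ of the $X_\tau(s,a)$ arms have no destination yet. The number moving to $s'$ is $\mathrm{Bin}(\nu,q)$, where
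$$q=p_\tau(s,a,s')\Big/\sum_{s''\ge s'}p_\tau(s,a,s'')$$
and $0/0=0$. Append this number if $q\le1/2$. Otherwise append $\nu$ minus this number, which is $\mathrm{Bin}(\nu,1-q)$. The arms left over move to state $|S|$.

The terminal function is $\sum_{\tau,s,a}r_\tau(s,a)X_\tau(s,a)$. The recursion in Definition 1 is then Bellman's recursion. The shape depends only on $|S|$, $T$, $t$ and which of the numbers $q$ exceed $1/2$. $\square$

### 9.2 Proof of Lemma 2

We use backward induction. The claim is immediate for the linear function $U_{d_1}$. Let $f=U_{d+1}$ have parameters $(L,M,H,K)$, and let $g=U_d$. Write each $h\in H$ as $h(y,k)=h^0(y)+h^1k$, and let $H^1=\{h\in H:h^1\ne0\}$.

**Decision stage.** The functions lo and hi are Lipschitz. So for distinct integer points $y,y'$, each feasible $k$ at $y$ is within $C|y-y'|+1\le(C+1)|y-y'|$ of a feasible integer at $y'$. Hence $g$ is Lipschitz.

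Add the boundary forms to $H$, and set
$$M'=M\prod_{h\in H^1}|h^1|,\qquad H'=\{h^0:h\in H\setminus H^1\}\cup\{h^1\tilde h^0-\tilde h^1h^0:h,\tilde h\in H^1\}.$$
Choose an integer $C_1\ge1$ such that the following holds. Whenever $|\delta|\le R$, and $\lambda$ is either $0$ or $-h^0(\delta)/h^1$ for some $h\in H^1$, the vector $(\delta,\lambda)$ and its values under all forms in $H$ are at most $R_1=C_1R$ in absolute value. Let $K'(R)=C_2K(R_1)$, where $C_2=2+2\max_{h\in H}|h^1|$.

Let $\delta$ be $R$-admissible at $y$ for $(M',H',K')$, and let $k^*$ attain $g(y)$. Call $h\in H^1$ *tight* if $|h(y,k^*)|\le K(R_1)$. If no form is tight, put $\lambda=0$. Otherwise pick a tight $h$ and put $\lambda=-h^0(\delta)/h^1$. Then $\lambda\in M\mathbb Z$ and $h(\delta,\lambda)=0$.

Suppose $\tilde h$ is also tight. The form $h^1\tilde h-\tilde h^1h$ does not involve $k$, belongs to $H'$, and has absolute value at most $K'(R)$ at $y$. It therefore vanishes on $\delta$, which gives $\tilde h(\delta,\lambda)=0$.

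Forms in $H^1$ that are not tight, and forms outside $H^1$, meet the admissibility condition directly. So $(\delta,\lambda)$ is $R_1$-admissible at $(y,k^*)$.

Each boundary form either vanishes on $(\delta,\lambda)$ or exceeds $K(R_1)\ge R_1$ in absolute value at $(y,k^*)$. In both cases its sign is unchanged at $(y,k^*)\pm(\delta,\lambda)$. These two points are therefore feasible, and
$$D_\delta g(y)\ge D_{(\delta,\lambda)}f(y,k^*)\ge-1/R_1\ge-1/R.$$

**Chance stage.** By (2), $g$ is Lipschitz. Put
$$K_1=K(4R),\qquad K_2=C_3R^4K_1^2,\qquad K'(R)=C_4R^2K_2,$$
where $C_3$ and then $C_4$ are sufficiently large integers. Let $H'=\{\nu\}\cup\{h^0:h\in H\}$, and let $\delta$ be $R$-admissible at $y$ for $(M,H',K')$.

Write $n=\nu(y)^+$, $n_\pm=\nu(y\pm\delta)^+$, $\mu=np$ and $\psi_\pm(k)=f(y\pm\delta,k)$. Then
$$D_\delta g(y)=\mathbb E\,D_{(\delta,0)}f(y,\xi_n)+\Xi,\qquad \Xi=\sum_\pm\big[\mathbb E\psi_\pm(\xi_{n_\pm})-\mathbb E\psi_\pm(\xi_n)\big].$$

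Call $k$ *bad* if $(\delta,0)$ is not $4R$-admissible at $(y,k)$. The first term above is at least $-1/(4R)-2LR\,\mathbb P(\xi_n\text{ is bad})$. It thus suffices to prove
$$\mathbb P(\xi_n\text{ is bad})\le\frac1{8LR^2},\qquad|\Xi|\le\frac1{2R}.\tag{4}$$

If $k$ is bad, some $h\in H$ has $|h(y,k)|\le K_1$ and $h^0(\delta)\ne0$. Admissibility of $\delta$ gives $|h^0(y)|>K'(R)$, so $h^1\neq0$. Hence there are at most $CK_1$ bad integers, and each has $|k|\ge(K'(R)-K_1)/C$.

*Case 1: $\mu>K_2$.* By (3), the probability in (4) is at most $CK_1/\sqrt{K_2}$, which is small enough.

Replacing $\delta$ by $-\delta$ if necessary, assume that $m=\nu(\delta)\ge0$. We have $m\le CR\le n/2$, so $n_\pm=n\pm m$. By (2),
$$\Xi=p\sum_{i=0}^{m-1}\Big[\mathbb E\Delta(\psi_+-\psi_-)(\xi_{n-m+i})+p\sum_{l=n-m+i}^{n+i-1}\mathbb E\Delta(\Delta\psi_+)(\xi_l)\Big].$$
Since $|\psi_+-\psi_-|\le2LR$ and $|\Delta\psi_+|\le L$, (3) gives $|\Xi|\le CR^2/\sqrt{K_2}$. This is at most $1/(2R)$ for large $C_3$.

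*Case 2: $\mu\le K_2$.* By Markov's inequality, the probability in (4) is at most $CK_2/(K'(R)-K_1)$, which is small enough for large $C_4$.

By (2), $|\Xi|\le C_5Rp$ for a constant $C_5$. This proves (4) if $p\le1/(2C_5R^2)$.

Otherwise $n=\mu/p\le2C_5R^2K_2\le K'(R)$. If $|\nu(y)|\le K'(R)$, admissibility gives $\nu(\delta)=0$. If not, then $\nu(y)<-K'(R)\le-|\nu(\delta)|$. Either way $n_\pm=n$, and $\Xi=0$. $\square$

### 9.3 Proof of Lemma 3

We first prove two auxiliary lemmas. Signs take values in $\{-,0,+\}$.

**Lemma 7.** *Let $\varphi:\mathbb R^d\times\mathbb R\to\mathbb R$ be semialgebraic. In time polynomial in its size and $r$, one can partition $\mathbb R^{d+1}$ into semialgebraic sets $E$, called bands, with the following property. For every $z$, the fiber $E_z=\{x:(z,x)\in E\}$ is an interval. On its interior, $\varphi(z,\cdot)$ is smooth and each derivative of order $1,\dots,r$ has constant sign.*

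*Proof of Lemma 7.* Let $\mathcal P$ consist of the polynomials $P(z,x,v)$ describing the graph $v=\varphi(z,x)$, together with all their $v$-derivatives. At each point of the graph, some $P\in\mathcal P$ has $P=0$ and $P_v\ne0$. To see this, take a polynomial that is nonconstant in $v$ and vanishes there, as in the proof of (1), and differentiate until the root is simple.

For $P\in\mathcal P$, let $\mathcal D=P_v\partial_x-P_x\partial_v$ and define
$$P^{[1]}=-P_x,\qquad P^{[i+1]}=P_v\,\mathcal DP^{[i]}-(2i-1)P^{[i]}\,\mathcal DP_v .$$
For $i\le r$, these have polynomially bounded degrees and bit lengths. Suppose that $\varphi(z,\cdot)$ is continuous on an open interval, and that $P=0\ne P_v$ along its graph. The implicit function theorem and induction show that it is smooth there, with
$$\partial_x^i\varphi=P^{[i]}/P_v^{2i-1}.\tag{5}$$

Use (S1) to describe the following subsets of $(z,x)$-space:

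- the set on which $\varphi(z,\cdot)$ is continuous at $x$;
- the sets on which a member of $\mathcal P$, or a polynomial $P^{[i]}$ with $i\le r$, has a given sign at $(z,x,\varphi(z,x))$.

Collect the polynomials in these descriptions and close the collection under $\partial_x$. The bands are the sets defined by its realized sign vectors, listed by (S2). Their fibers are intervals by (S3).

A univariate semialgebraic function has finitely many discontinuities. So a band with a fiber of positive length lies in the continuity set. A polynomial $P$ with $P=0\ne P_v$ at one point of that fiber has this property throughout the fiber. Now (5) gives the claim. $\square$

For $\gamma$ a negative power of two, define the *mesh* of $[\gamma,1-\gamma]$ as follows. Cut each dyadic interval $[2^{-i-1},2^{-i}]\subset[\gamma,1/2]$, and its mirror image about $1/2$, into 12 equal parts. There are $O(\log(1/\gamma))$ mesh intervals. Each has length at most $1/12$ of its distance to $\{0,1\}$.

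**Lemma 8.** *Let $r\ge2$, and let $\chi:(0,1)\to[-A,A]$ be smooth, with $\chi^{(r)}$ and $\chi^{(r+1)}$ each of constant sign. On each mesh interval, the polynomial interpolating $\chi$ at $r$ equally spaced nodes is within $A2^{-r}$ of $\chi$.*

*Proof of Lemma 8.* The function $|\chi^{(r)}|$ is monotone. If $u$ is at distance greater than $\eta$ from $\{0,1\}$, then $|\chi^{(r)}|\ge|\chi^{(r)}(u)|$ on an interval of length $\eta$ with endpoint $u$.

Consider the $r$-th finite difference of $\chi$ on this interval, with step $\eta/r$. Its absolute value is at most $2^rA$. By the mean value theorem, it is at least $(\eta/r)^r|\chi^{(r)}(u)|$. Thus
$$|\chi^{(r)}(u)|/r!\le A(2e/\eta)^r.$$
Let $\eta$ increase to the distance from the mesh interval to $\{0,1\}$. The interpolation remainder is then at most $A(2e/12)^r\le A2^{-r}$. $\square$

**Proof of part (a).** Call a sum $\sum_iq_i\mathbf 1_{E_i}$ *piecewise polynomial* if the $q_i$ are rational polynomials and the $E_i$ are semialgebraic. A description of its graph can be computed in polynomial time. Indeed, (S2) lists the realized sign vectors of all polynomials describing the $E_i$, and on each the sum is a single polynomial.

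Piecewise polynomials are added by concatenating their lists of terms. It therefore suffices to approximate a single $\varphi$ on $\Lambda_n$, to error $2^{-m}$, by a piecewise polynomial computed in polynomial time.

We use induction on the dimension. In dimension zero, (S2) gives a rational approximation.

Now let $\varphi(z,x)$ have $d+1$ variables. By (1), we may clip $\varphi$ to $[-A,A]$ without changing it on $\Lambda_n$, where $\log_2A$ is a polynomially bounded integer. Let $r=m+1+\log_2A$. Apply Lemma 7 with order $r+1$, and intersect each band with $\{|x|\le n\}$.

Fix a band $E$. The endpoints $a(z)\le b(z)$ of its fibers are semialgebraic functions of polynomial size. Apply (1) to $1/(x-a(z))$ and $1/(b(z)-x)$. This yields $\gamma$, with $\log(1/\gamma)$ polynomially bounded, such that each $(z,x)\in E\cap\Lambda_n$ satisfies
$$x=a(z),\qquad x=b(z),\qquad\text{or}\qquad u:=\frac{x-a(z)}{b(z)-a(z)}\in[\gamma,1-\gamma].$$
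Split $E$ into disjoint semialgebraic pieces according to these cases and, in the third case, according to the mesh interval containing $u$.

In the first two cases, $\varphi(z,x)$ equals $\varphi(z,a(z))$ or $\varphi(z,b(z))$. In the third, Lemma 8 shows that it is within $2^{-m-1}$ of
$$\sum_{i=1}^r\varphi\big(z,\,a+(b-a)u_i\big)\,\mathcal L_i\Big(\frac{x-a}{b-a}\Big),$$
where $u_i$ are the nodes and $\mathcal L_i$ the Lagrange basis polynomials.

Expand each summand separately in powers of $x$. On $\Lambda_n$, the function $\varphi$ is then within $2^{-m-1}$ of a sum of polynomially many terms
$$\mathbf 1_{E'}(z,x)\,x^j\,c(z),\qquad j<r,$$
where each $c$ is semialgebraic of polynomial size in $d$ variables.

If there are $l'$ terms, apply the induction hypothesis to each $c$ with error at most $2^{-m-1}/(l'n^r)$. This requires polynomially many bits of accuracy. The recursion has bounded depth, so the total time is polynomial.

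**Proof of part (b).** Choose $\gamma$ and $r\ge2$ with $2nA(2\gamma+2^{-r})\le2^{-m-1}$, and take the bands of order $r+1$, intersected with $\{|x|\le n\}$.

On a fiber with endpoints $a<b$, substitute $x=a+(b-a)u$. Discard $u\notin[\gamma,1-\gamma]$ and integrate the interpolants of Lemma 8. This gives
$$\Big|\int_a^b\varphi(z,x)\,dx-(b-a)\sum_i\beta_i\,\varphi\big(z,a+(b-a)u_i\big)\Big|\le(b-a)A(2\gamma+2^{-r}).$$
The nodes $u_i$ and weights $\beta_i$ are rational, polynomially many, and independent of $z$.

After summing over bands, the integral is within $2^{-m-1}$ of a sum of polynomially many semialgebraic functions of $z$. Apply part (a). $\square$

### 9.4 Proof of Lemma 4

Let $\kappa$ be $j$-regular, with affine approximation $\lambda$. The two points of $j+M\mathbb Z$ enclosing $\kappa$ lie in $[\kappa-M,\kappa+M]$, and $|F_j-\lambda|\le2\theta$ at both. The same bound holds at $\kappa$ by linearity. Hence $|G_j(\kappa)-F_j(\kappa)|\le3\theta$.

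For the second claim, apply Lemma 7 with $r=2$ to every function in the table, and let $D$ be the largest number of bands. Then $[-2n_1,2n_1]$ splits into at most $D$ intervals, and $G_j'$ is monotone on the interior $(a,b)$ of each.

Suppose that $b-a>6M$. The difference quotients of $G_j$ between consecutive points of $j+M\mathbb Z$ in $(a,b)$ are at most $L+2$ in absolute value. By the mean value theorem and monotonicity, $|G_j'|\le L+2$ on $[a+2M,b-2M]$.

If $\kappa\in[a+3M,b-3M]\cap[-n_1,n_1]$ is not $j$-regular, comparison with the tangent line at $\kappa$ gives
$$|G_j'(\kappa+M)-G_j'(\kappa-M)|>\theta/M.$$
By monotonicity, the integral of the left side over $[a+3M,b-3M]$ is at most $4M(L+2)$. So the irregular points in $(a,b)$ have measure at most $6M+4M^2(L+2)/\theta$. This bound is trivial when $b-a\le6M$.

Take $R=D\,(6M+4M^2(L+2)/\theta)$. $\square$

### 9.5 Proof of Lemma 5

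Let $g=U_d$, define $h^0$, $h^1$ and $H^1$ as in §9.2, and put
$$K_1=K(2R)+2R\max_{h\in H}|h^1|.$$
For $y\in\Lambda_n$, define two types of *candidate*.

- **Type I:** an integer $k\in[\mathrm{lo}(y),\mathrm{hi}(y)]$ with $|h(y,k)|\le K_1$ for some $h\in H^1$. Its score is $G_{k\bmod M}(k)$.
- **Type II:** a pair $(j,\kappa)$, where $\kappa$ is $j$-regular and $\mathrm{lo}(y)+M\le\kappa\le\mathrm{hi}(y)-M$. Its score is $G_j(\kappa)$.

Let $\hat g(y)$ be the supremum of the scores. We claim that
$$g(y)-4\theta\le\hat g(y)\le g(y)+3\theta.\tag{6}$$

A type I score is at most $g(y)+\theta$. For type II, the two points of $j+M\mathbb Z$ enclosing $\kappa$ are feasible, so $F_j(\kappa)\le g(y)$. Lemma 4 then gives the upper bound.

For the lower bound, let $k^*$ be a maximizer. If it is of type I, its score is at least $g(y)-\theta$.

Otherwise $|h(y,k^*)|>K_1$ for every $h\in H^1$. The boundary forms then keep their signs on $[k^*-2R,k^*+2R]$, so this interval lies in $[\mathrm{lo}(y),\mathrm{hi}(y)]$. For $m\in M\mathbb Z$ with $|m|\le2R$, the step $(0,m)$ is $2R$-admissible at $(y,k^*)$. Hence
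$$f(y,k^*+m)\ge2f(y,k^*)-f(y,k^*-m)-\frac1{2R}\ge g(y)-\theta .$$
With $j=k^*\bmod M$, it follows that $F_j\ge g(y)-\theta$ on $[k^*-R,k^*+R]$. This interval has length $2R$, so it contains a $j$-regular point by Lemma 4. That point gives a type II candidate with score at least $g(y)-4\theta$. This proves (6).

To compute $\hat g$, fix $y$ modulo $M'=M\prod_{h\in H^1}|h^1|$. Type I candidates have the form
$$k=(i-h^0(y))/h^1,\qquad h\in H^1,\quad i\in\mathbb Z,\quad|i|\le K_1.$$
There are polynomially many pairs $(h,i)$. For each, the residue of $y$ determines whether $k$ is an integer and, if so, its residue modulo $M$.

On this residue class, the candidates and their scores therefore have a semialgebraic description of polynomial size, and (S1) computes $\hat g$. We obtain a table for $g$ with modulus $M'$ and error $4\theta$. Rescaling $\theta$ proves compressibility.

Finally, given $y$, use (S1) and (S2) to find a candidate with score at least $\hat g(y)-\theta\ge g(y)-5\theta$. If it is of type I, return it; its value is at least $g(y)-6\theta$.

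If it is of type II, then $F_j(\kappa)\ge g(y)-8\theta$. So one of the two enclosing points of $j+M\mathbb Z$ has value at least $g(y)-8\theta$. Locate these points by binary search, estimate $f$ at both to within $2\theta$ from the table, and return the one with the larger estimate. Its value is at least $g(y)-12\theta$. $\square$

### 9.6 Proof of Lemma 6

Let $g=U_d$, and fix the residue of $y\in\Lambda_n$ modulo $M$. Abbreviate $\nu=\nu(y)^+\le n_1$ and $w=w_\nu$, and put
$$\mu=\nu p,\qquad\sigma^2=\mu(1-p),\qquad W=8\lceil\log_2n_1\rceil,\qquad\mu_0=2(R^3+W^3)^2.$$
The threshold $\mu_0$ is polynomially bounded. Since $f$ is Lipschitz and $f(0)=0$, we have $|f(y,k)|\le Ln_1$ for $0\le k\le\nu$.

We approximate $g$ to error $C\theta$ separately on the semialgebraic sets $\{\mu\le\mu_0\}$ and $\{\mu>\mu_0\}$. Joining the two approximations and rescaling $\theta$ then proves the lemma.

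**Case 1: $\mu\le\mu_0$.** Let $I=5\mu_0+\lceil\log_2(n_1/\theta)\rceil$. For $0\le k\le\min\{I,\nu\}$, define
$$\hat w(k)=\binom\nu kp^k\sum_{i=0}^I\binom{\nu-k}{i}(-p)^i,$$
and let $\hat w(k)=0$ otherwise. We have $\binom\nu kp^k\le\mu^k/k!$ and $\mathbb P(\xi_\nu>I)\le2^{-I}\,\mathbb E2^{\xi_\nu}\le2^{-I}e^\mu$. Therefore
$$\sum_k|w(k)-\hat w(k)|\le2^{-I}e^\mu+e^\mu\sum_{i>I}\frac{\mu^i}{i!}\le2^{-I}(e^\mu+e^{3\mu})\le\frac{2\theta}{n_1}.$$
Thus $g(y)$ is within $C\theta$ of $\sum_{k=0}^I\hat w(k)\,G_{k\bmod M}(k)$.

Each $\hat w(k)$ is a polynomial in $\nu$ times the indicator of $\nu\ge k$. So each summand is semialgebraic in $y$ with polynomial size, and Lemma 3(a) applies.

**Case 2: $\mu>\mu_0$.** Here $\sigma\ge R^3+W^3$, so $R^2/\sigma\le\theta$. Also $\sigma^2\le n_1$. Write $u=(\kappa-\mu)/\sigma$, and let $\Omega=\{\kappa:|u|\le W\}$. Since $W\sigma+R\le\sigma^2\le\mu\le\nu/2$, every point within $R$ of $\Omega$ lies in $[0,\nu]$.

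*Step 1: Repairing the table between lattice points.* For $\kappa\in\Omega$, define
$$\hat G_j(\kappa)=\sup\{G_j(\kappa')-L|\kappa-\kappa'|:\ \kappa'\text{ is }j\text{-regular},\ |\kappa'-\kappa|\le R\}.$$
The set is nonempty by Lemma 4. Since $F_j$ is $L$-Lipschitz, that lemma also gives
$$|\hat G_j-F_j|\le\begin{cases}3\theta&\text{at }j\text{-regular points of }\Omega,\\3\theta+2LR&\text{on all of }\Omega.\end{cases}\tag{7}$$
Put $c=\hat G_0(\mu)$. Each $F_j$ is within $LM$ of $f(y,\cdot)$ at the integers. Hence, for all $j$ and all real $\kappa$,
$$|F_j(\kappa)-c|\le L|\kappa-\mu|+CR\le C\sigma(1+|u|).\tag{8}$$

*Step 2: A local expansion, uniform in $p$.* Let $\mathfrak n$ be the standard normal density, and define
$$\omega(\kappa)=\frac{\mathfrak n(u)}{\sigma}\Big[1+\frac{(1-2p)(u^3-3u)}{6\sigma}\Big].$$
For an integer $\kappa=k\in\Omega$, let $q=1-p$, $x=uq/\sigma$ and $x'=-up/\sigma$. Then $k=\nu p(1+x)$ and $\nu-k=\nu q(1+x')$. We have $|x|,|x'|\le1/2$, so both $k$ and $\nu-k$ are at least $\sigma^2/2$.

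Let $\zeta(x)=(1+x)\ln(1+x)-x=x^2/2-x^3/6+O(x^4)$. Stirling's formula gives
$$\begin{aligned}\ln\big(\sqrt{2\pi}\,\sigma w(k)\big)&=-\tfrac12\ln\big[(1+x)(1+x')\big]-\nu p\,\zeta(x)-\nu q\,\zeta(x')+O(\sigma^{-2})\\&=-\frac{u^2}2+\frac{(q-p)(u^3-3u)}{6\sigma}+O\Big(\frac{1+u^4}{\sigma^2}\Big),\end{aligned}$$
with absolute constants. Since $|u|^3\le\sigma$, exponentiating yields
$$|w(k)-\omega(k)|\le C\sigma^{-3}(1+u^6)\,\mathfrak n(u).$$
With (8), this gives $\sum_{k\in\Omega\cap\mathbb Z}|w(k)-\omega(k)|\,|f(y,k)-c|\le C/\sigma$.

By Bernstein's inequality, $\mathbb P(\xi_\nu\notin\Omega)\le2e^{-W^2/4}\le2n_1^{-2}$. On the support of $\xi_\nu$ we have $|f(y,k)-c|\le Cn_1$. The sum and the integral of $|\omega|\,\sigma(1+|u|)$ outside $\Omega$ are both at most $C\sigma e^{-W^2/4}$. All these tail contributions are therefore $O(1/\sigma)$, and
$$g(y)=c+\sum_{j=0}^{M-1}\ \sum_{k\in j+M\mathbb Z}\omega(k)\big(F_j(k)-c\big)+O(1/\sigma).$$

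*Step 3: From sums to integrals.* Between consecutive points of $j+M\mathbb Z$, the function $F_j$ is affine with slope at most $L$ in absolute value. For $i\le2$, we have $|\omega^{(i)}|\le C\sigma^{-1-i}(1+|u|)^{-3}$. With (8), the second derivative of $\omega\,(F_j-c)$ on these cells is at most $C\sigma^{-2}(1+|u|)^{-2}$ in absolute value.

Summed over all cells, the error of the trapezoidal rule is thus $O(1/\sigma)$. Discarding the tails again,
$$g(y)=c+\frac1M\sum_{j=0}^{M-1}\int_\Omega\omega(\kappa)\big(F_j(\kappa)-c\big)\,d\kappa+O(1/\sigma).\tag{9}$$

*Step 4: A semialgebraic integrand.* Taylor's theorem gives a rational polynomial of degree $O(W^2)$, computable in polynomial time, that is within $1/(n_1W^2)$ of $\mathfrak n$ on $[-W,W]$. Let $\hat\omega$ be $\omega$ with $\mathfrak n$ replaced by this polynomial.

The bracket in the definition of $\omega$ is at most $2$ in absolute value on $\Omega$. By (8), replacing $\omega$ by $\hat\omega$ therefore changes (9) by at most $C\sigma/n_1\le C/\sigma$. Moreover $|\hat\omega|\le C/\sigma$ on $\Omega$, and $\int_\Omega|\hat\omega|\le C$.

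Next replace $F_j$ by $\hat G_j$. By (7) and Lemma 4, this changes (9) by at most $C\theta+CR^2/\sigma\le C\theta$. Hence
$$g(y)=c+\frac1M\sum_{j=0}^{M-1}\int_{-n_1}^{n_1}\mathbf 1_\Omega(\kappa)\,\hat\omega(\kappa)\big(\hat G_j(\kappa)-c\big)\,d\kappa+O(\theta).$$

The function $c$ and the integrands are semialgebraic, in $y$ and $(y,\kappa)$ respectively, with polynomial size. For the values of $y$ under consideration, the integrands are bounded by $CW$. We may therefore clip them at that level everywhere. Lemma 3(b) approximates each of the $M$ integrals to error $\theta$, which completes the proof. $\square$
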